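# SPIN-TWO CURRENTS, JORDAN ALGEBRAS AND THE DECOUPLING OF CONFORMAL FIELD THEORIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a unitary conformal field theory of dimension $d\ge3$, every real conserved current of spin two is shown to be a linear combination of the stress tensors of mutually decoupled subtheories, each of which has a unique spin-two current. The number of currents is arbitrary, and higher-spin currents are allowed. This settles a question left open by Maldacena and Zhiboedov, who treated two currents in three dimensions. The main step is that the spin-two currents form a Euclidean Jordan algebra. We also show that this algebra is associative when there is no current of spin four, and that a higher-spin current in the whole theory forces one in some of the subtheories.

## Introduction

This paper concerns unitary conformal field theories in dimension $d\ge 3$ with more than one conserved current of spin two. A tensor product is the obvious example, since each factor brings its own stress tensor. The question is whether additional spin-two currents always come from decoupled subtheories.

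For theories with a scattering matrix, additional space-time symmetries are governed by the Coleman-Mandula theorem [6]. Maldacena and Zhiboedov [13] found its conformal counterpart in $d=3$: if there is a conserved current of spin greater than two, the correlation functions of the stress tensor are those of a free theory. Alba and Diab [1] treated $d>3$, see also [4]. The theorems of [13] and [1] assume that the stress tensor is the only spin-two current.

Section 8 of [13] examines the case of exactly two spin-two currents and finds two combinations that decouple. The authors expect something similar for a larger number, and say that they have not proved it. The case of two currents was taken up again in [2]. There is also a perturbative analogue in gravity: the consistent two-derivative couplings of several gravitons define a commutative associative algebra [7], which positivity makes diagonal [3].

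The three-point functions of spin-two currents also define a commutative algebra with unit. In dimension two such an algebra is automatically associative. With three or more currents associativity can fail, and then no basis of decoupled currents exists. This happens already for two free scalar fields. The general statement therefore has to take a different form.

We prove that the algebra is always a Euclidean Jordan algebra (theorem 1.7). Its idempotents are stress tensors of subtheories, and for orthogonal idempotents all mixed correlation functions factorize. Hence each real spin-two current separately can be diagonalized (theorem 2.2). We then show that a current which does not split along such a decomposition produces infinitely many higher-spin currents on both sides (theorem 2.5). Consequently a theory with $n$ independent spin-two currents and no spin-four current contains $n$ canonical decoupled subtheories. Moreover, any theory with a higher-spin current contains a decoupled subtheory which has a higher-spin current and satisfies the uniqueness assumption of [13,1].

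As observed in [13], the whole theory need not be the tensor product of these subtheories, because one may restrict a product to the singlets of a common internal symmetry.

The proofs use no classification of three-point functions. Lemma 1.3 is a Hodge-type argument in the manner of Kostant [11]. Lemma 1.4 is a form of the relation between Ward identities and two-point functions discussed in [16] and [13, appendix A]. In proposition 1.6 covariance makes the defect in the commutation relations central, and the defect then vanishes; the same scheme is used for modular groups in [5]. The argument for theorem 1.7 is the classical one behind Drinfeld's presentation of current algebras [8]. The correspondence between idempotents and stress tensors is familiar in two dimensions [14].

The first section contains the axioms, the calculus of charges and the construction of the Jordan algebra. The second contains the decoupling theorems. In the third we comment on examples and on what remains open.

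## 1. Conserved currents and their charges

Throughout, $d\ge3$. Greek indices run from $1$ to $d$ and are summed when repeated. Inner products are antilinear in the first entry.

The conformal algebra $\mathfrak g=\mathfrak{so}(d+2,\mathbf C)$ is simple, of rank at least two. We normalize its usual generators by
$$[D,P_\mu]=P_\mu,\qquad [D,K_\mu]=-K_\mu,\qquad [K_\mu,P_\nu]=2\delta_{\mu\nu}D+2M_{\mu\nu},$$
$$[M_{\rho\lambda},P_\mu]=\delta_{\rho\mu}P_\lambda-\delta_{\lambda\mu}P_\rho,$$
and set $D^\dagger=D$, $P_\mu^\dagger=K_\mu$, $M_{\mu\nu}^\dagger=-M_{\mu\nu}$. For $x\in\mathbf R^d$ and $X\in\mathfrak g$ we write $P_x=x_\mu P_\mu$, $K_x=x_\mu K_\mu$ and $X^x=e^{-\operatorname{ad}P_x}X$. The coefficients of the $P_\mu$ in $X^x$ form the conformal Killing field $\xi_X(x)$. For instance $\xi_{P_y}=y$, $\xi_D=x$ and $\xi_{K_y}=2(x\cdot y)x-|x|^2y$. One has $\xi_{[X,Y]}=-[\xi_X,\xi_Y]$.

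In a $\mathfrak g$-module, a vector is *primary* if all $K_\mu$ annihilate it. A *tensor* is a family of vectors $t_{\mu_1\dots\mu_s}$ on which $M_{\rho\lambda}$ acts, index by index, as it does on $P_\mu$. A *current of spin $s\geq1$* is a symmetric traceless tensor $h$ of rank $s$ with primary components, such that $Dh=(d-2+s)h$ and $P_\lambda h_{\lambda\mu_2\dots\mu_s}=0$.

We work with the usual rules of radial quantization, in the following form (cf. [17,12,15]).

**1.1 Definition.** A *unitary conformal field theory* consists of a $\mathfrak g$-module $V$ and of products $v_1(x_1)\cdots v_n(x_n)$ with the properties below.

(a) *Spectrum.* $V=\bigoplus_{\Delta\ge0}V_\Delta$, with $D=\Delta$ on $V_\Delta$. Each $\bigoplus_{\Delta\le E}V_\Delta$ is finite dimensional. There is a positive definite inner product for which $X^\dagger$ is the adjoint of $X$, and $V_0=\mathbf C\Omega$ with $\|\Omega\|=1$. We denote by $p_\Delta$ the projection onto $V_\Delta$.

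(b) *Locality.* For distinct points $x_i\in\mathbf R^d$, the product is an element of $\prod_\Delta V_\Delta$, multilinear in the $v_i\in V$, with components smooth in the $x_i$. It does not depend on the order of the factors, a factor $\Omega(x)$ may be omitted, and a single factor is $v(x)=e^{P_x}v$.

(c) *Covariance.* Inside any product $(P_\mu v)(x)=\partial_\mu v(x)$, and
$$X\big(v_1(x_1)\cdots v_n(x_n)\big)=\sum_i v_1(x_1)\cdots(X^{x_i}v_i)(x_i)\cdots v_n(x_n).$$

(d) *Operator product expansion.* If $|x_i-y|<|y_j-y|$ for all $i,j$, then
$$\prod_i v_i(x_i)\prod_jw_j(y_j)=\sum_\Delta\Big(p_\Delta\prod_iv_i(x_i-y)\Big)(y)\prod_jw_j(y_j),$$
each component converging locally uniformly.

(e) *Hermiticity.* There is an antilinear involution $h\mapsto h^*$ on the currents of each spin $s$ such that, with $I_{\mu\nu}=\delta_{\mu\nu}-2x_\mu x_\nu/|x|^2$,
$$\langle w,h_{\mu_1\dots\mu_s}(x)v(0)\rangle=|x|^{-2(d-2+s)}I_{\mu_1\nu_1}\cdots I_{\mu_s\nu_s}\langle h^*_{\nu_1\dots\nu_s}(x/|x|^2)w(0),v\rangle .$$
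A current is *real* if $h^*=h$.

Fermions can be included through a $\mathbf Z_2$-grading and the usual sign rule. Currents and charges are then taken even, and no proof changes.

A *conserved density* is a finite sum $\omega_\lambda(x)=\sum_ip_i(x)u_{i,\lambda}(x)$, with polynomials $p_i$ and vectors $u_{i,\lambda}\in V$, such that $\partial_\lambda\omega_\lambda=0$ follows from the rule $\partial_\mu u(x)=(P_\mu u)(x)$. Its *charge* is the flux
$$Q_\omega v=\oint_{|x|=1}\omega_\lambda(x)v(0)\,dS_\lambda .$$
By Stokes' theorem, the divergence of an antisymmetric expression has zero flux. We denote by $\omega^y$ the density obtained by replacing $p_i(x)$ with $p_i(x+y)$.

For a current $h$ of spin $k+1$ and $X_1,\dots,X_k\in\mathfrak g$, the density $h_{\lambda\mu_1\dots\mu_k}\xi_{X_1}^{\mu_1}\cdots\xi_{X_k}^{\mu_k}$ is conserved. Its charge is denoted by $Q_h(X_1,\dots,X_k)$. Likewise, for any symmetric traceless family $a_{\lambda\nu}\in V$ with $P_\lambda a_{\lambda\nu}=0$, tensor or not, we denote by $X_a$ the charge of $a_{\lambda\nu}\xi_X^\nu$. We write $P^a_\mu$ and $K_\mu^a$ for $(P_\mu)_a$ and $(K_\mu)_a$.

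**1.2 Lemma.** *Every charge maps $V$ into $V$, annihilates $\Omega$, and satisfies the Ward identity*
$$Q_\omega\big(v_1(x_1)\cdots v_n(x_n)\big)=\sum_iv_1(x_1)\cdots(Q_{\omega^{x_i}}v_i)(x_i)\cdots v_n(x_n).\tag{1.1}$$
*If $\eta_\lambda=\sum_ip_iu_{i,\lambda}$ is another conserved density, then*
$$[Q_\omega,Q_\eta]=\text{the flux of }\ \sum_ip_i(x)\,(Q_{\omega^x}u_{i,\lambda})(x).\tag{1.2}$$
*For a current $h$ of spin $k+1$ and $Y\in\mathfrak g$,*
$$[Y,Q_h(X_1,\dots,X_k)]=\sum_iQ_h(X_1,\dots,[Y,X_i],\dots,X_k),\tag{1.3}$$
$$Q_h(X_1,\dots,X_k)^\dagger=(-1)^{k+1}Q_{h^*}(X_1^\dagger,\dots,X_k^\dagger).\tag{1.4}$$

**Proof.** By conservation, the flux through $|x|=R$ does not depend on $R$. For homogeneous $\omega$ and $v$, covariance under $D$ shows that its component in $V_\Delta$ is proportional to $R^{\Delta-\Delta_0}$, for a fixed $\Delta_0$. So only one component survives. For $v=\Omega$ the integrand is regular at the origin and the flux vanishes.

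Consider the flux of $\omega(x)v_1(x_1)\cdots v_n(x_n)$ through a large sphere. By (d), applied to $x_1,\dots,x_n$ with centre $0$, it is the left side of (1.1). It also equals the sum of the fluxes through small spheres around the $x_i$. By (d), applied to $x,x_i$ with centre $x_i$, these are the terms on the right. Applying (1.1) to $u_{i,\lambda}(x)v(0)$ and integrating gives (1.2).

By (c), the commutator of $Y$ with $h(x)$ is $(Y^xh)(x)$. Since $h$ is a primary tensor of dimension $d-1+k$, this is the Lie derivative along $\xi_Y$ of $h$, regarded as a $(d-1)$-form with values in covariant $k$-tensors. The Lie derivative of the closed form $h(\xi_{X_1},\dots,\xi_{X_k})$ is exact, so the Leibniz rule gives (1.3).

Finally, on the unit sphere $Ix=-x$ and $I\overline{\xi_X}=-\xi_{X^\dagger}$. Thus (1.4) follows from (e). □

If $\omega$ has constant coefficients, (1.1) with $n=1$ shows that $Q_\omega$ commutes with the $P_\mu$. The next lemma identifies the charges of this kind that we shall meet.

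**1.3 Lemma.** *Let $j_{\lambda;\mu_1\dots\mu_k}$, $k\geq1$, be a tensor with components in $V_{d-1+k}$ such that $P_\lambda j_{\lambda;\mu_1\dots\mu_k}=0$. Then*
$$j_{\lambda;\mu_1\dots\mu_k}=h_{\lambda\mu_1\dots\mu_k}+P_\rho w_{\rho\lambda;\mu_1\dots\mu_k},$$
*where $h$ is a current of spin $k+1$ and $w$ is antisymmetric in $\rho,\lambda$.*

**Proof.** Write $A=(\mu_1,\dots,\mu_k)$. Families $t_{\lambda;A}\in V_{d-1+k}$ form a finite dimensional Hilbert space. Those of the form $P_\rho w_{\rho\lambda;A}$, with $w$ antisymmetric, are conserved. They form a subspace which is invariant under simultaneous rotation of vectors and indices. Therefore the component $h$ of $j$ orthogonal to this subspace is again a conserved tensor. Orthogonality means that
$$K_\rho h_{\lambda;A}=K_\lambda h_{\rho;A}.$$
It follows that
$$0=\langle h_{\rho;A},K_\rho P_\lambda h_{\lambda;A}\rangle=\sum_{\lambda,\rho,A}\|K_\lambda h_{\rho;A}\|^2+2(d-1+k)\|h\|^2+2\langle h_{\rho;A},M_{\rho\lambda}h_{\lambda;A}\rangle .$$
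Let $\tau_i$ exchange the first index with $\mu_i$, and let $\operatorname{tr}_i$ contract these two indices. Since $h$ is a tensor,
$$\langle h_{\rho;A},M_{\rho\lambda}h_{\lambda;A}\rangle=-(d-1)\|h\|^2+\sum_{i=1}^k\big(\|\operatorname{tr}_ih\|^2-\langle h,\tau_ih\rangle\big).$$
Substituting, we obtain
$$0=\sum_{\lambda,\rho,A}\|K_\lambda h_{\rho;A}\|^2+\sum_{i=1}^k\big(\|h-\tau_ih\|^2+2\|\operatorname{tr}_ih\|^2\big).$$
Hence $h$ is primary, symmetric and traceless. □

**1.4 Lemma.** *Let $a_{\lambda\nu}$ and $b_{\mu\rho}$ be symmetric, traceless, conserved families in $V$, and let $c$ be a primary vector. Then*
$$\langle c,D_ab_{\tau\rho}\rangle=\langle c,D_ba_{\tau\rho}\rangle .$$

**Proof.** Since $c$ is primary, pairing a product with $c$ gives a translation invariant function. Thus
$$f_{\lambda\nu,\mu\rho}(x):=\langle c,a_{\lambda\nu}(x)b_{\mu\rho}(0)\rangle=\langle c,b_{\mu\rho}(-x)a_{\lambda\nu}(0)\rangle$$
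is divergence free in both $\lambda$ and $\mu$. With integrals over the unit sphere, put
$$A_{\sigma\nu;\mu\rho}=\int x_\sigma x_\lambda f_{\lambda\nu,\mu\rho},\qquad A'_{\sigma\rho;\lambda\nu}=\int x_\sigma x_\mu f_{\lambda\nu,\mu\rho}.$$
Both are symmetric and traceless in the last two indices. Define
$$E_{\tau\rho}=A_{\sigma\sigma;\tau\rho},\qquad U_{\tau\rho}=A_{\sigma\tau;\sigma\rho},\qquad W_{\tau\rho}=A_{\tau\sigma;\sigma\rho},$$
and define $E',U',W'$ from $A'$ in the same way. The claim is that $E=E'$.

The vector field with components $\partial_\mu\big(x_\sigma x_\tau(f_{\lambda\nu,\mu\rho}-f_{\mu\nu,\lambda\rho})\big)$, indexed by $\lambda$, is the divergence of an antisymmetric tensor. Its flux vanishes, that is,
$$A_{\sigma\nu;\tau\rho}+A_{\tau\nu;\sigma\rho}=A'_{\sigma\rho;\tau\nu}+A'_{\tau\rho;\sigma\nu}.$$
Contract in turn the pairs $\sigma\nu$, $\sigma\rho$, $\sigma\tau$ and $\nu\rho$. Denoting the transpose by $t$, we get
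$$E+W=U'^{\,t},\qquad E'+W'=U^t,\qquad U=U'^{\,t},\qquad W+W^t=W'+W'^{\,t}.$$
As $E$ and $E'$ are symmetric, taking symmetric parts gives $E=E'$. □

From now on we require that the theory has a stress tensor.

**1.5 Assumption.** *There is a real current $T$ of spin two with $X_T=X$ for all $X\in\mathfrak g$.*

Let $J$ be the finite dimensional real vector space of real spin-two currents. For $a,b,c\in J$ put
$$\langle c,b\rangle=\langle c_{\mu\nu},b_{\mu\nu}\rangle,\qquad g(a,b,c)=\langle c_{\mu\nu},D_ab_{\mu\nu}\rangle .$$
Exchanging $a$ and $b$ leaves $g$ unchanged, by lemma 1.4. Exchanging $b$ and $c$ conjugates it, by (1.4). The relation $(12)(23)(12)=(23)(12)(23)$ then shows that $g$ is real and totally symmetric. In particular $\langle c,b\rangle=g(T,b,c)/d$ is a real inner product on $J$. We define a product on $J$ by
$$\langle c,a\circ b\rangle=\tfrac1d\,g(a,b,c).\tag{1.5}$$
It is commutative, its unit is $T$, and its multiplication operators are symmetric.

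Note that $X_b=0$ for a single $X\ne0$ implies $b=0$. Indeed, by (1.3) such elements $X$ form an ideal of $\mathfrak g$. Hence $D_b=0$, and $d\|b\|^2=g(b,T,b)=0$.

**1.6 Proposition.** *For $a\in J$ and $X,Y\in\mathfrak g$,*
$$[X_a,Y_a]=[X,Y]_{a\circ a}.\tag{1.6}$$

**Proof.** We first prove (1.6) for the pairs $(P_\nu,P_\mu)$ and $(D,P_\mu)$.

By (1.2), $[P^a_\nu,P^a_\mu]$ is the charge of $P^a_\nu a_{\lambda\mu}$. Hence $2[P^a_\nu,P^a_\mu]$ is the charge of
$$j_{\lambda;\nu\mu}=P^a_\nu a_{\lambda\mu}-P^a_\mu a_{\lambda\nu}.$$
This is a conserved tensor of dimension $d+1$. Apply lemma 1.3 and antisymmetrize in $\nu,\mu$. The spin-three current drops out, and
$$j_{\lambda;\nu\mu}=P_\rho w_{\rho\lambda;\nu\mu},\tag{1.7}$$
with $w$ antisymmetric in each pair of indices. Therefore $[P^a_\nu,P^a_\mu]=0$.

Next, $D^x=D+P_x$. Applying (1.2) to both $[D_a,P^a_\mu]$ and $[P^a_\mu,D_a]$, we see that $2[D_a,P^a_\mu]$ is the flux of
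$$(D_aa_{\lambda\mu})(x)+x_\nu\, j_{\lambda;\nu\mu}(x)=m_{\lambda\mu}(x)+\partial_\rho\big(x_\nu w_{\rho\lambda;\nu\mu}(x)\big),$$
where
$$m_{\lambda\mu}=D_aa_{\lambda\mu}-w_{\nu\lambda;\nu\mu}.$$
Averaging over rotations, we may take $w$, and hence $m$, to be a tensor. By (1.3), $P_\lambda D_aa_{\lambda\mu}=-P^a_\lambda a_{\lambda\mu}$. By (1.7), $P_\lambda w_{\nu\lambda;\nu\mu}=-j_{\nu;\nu\mu}=-P^a_\nu a_{\nu\mu}$. Thus $m$ is conserved. Lemma 1.3 now gives a spin-two current $b$, a priori complex, such that
$$[D_a,P^a_\mu]=P^b_\mu,\qquad 2\langle c,b\rangle=\langle c_{\lambda\mu},m_{\lambda\mu}\rangle\quad(c\in J).$$
The second equality holds because primary vectors are orthogonal to the ranges of the $P_\rho$.

To identify $b$, put $\gamma=g(a,a,c)$ and $r=\langle c_{\lambda\mu},w_{\nu\lambda;\nu\mu}\rangle$. We pair both sides of (1.7) with $P_\nu c_{\lambda\mu}$. The right side gives
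$$2dr+2\langle M_{\rho\nu}c_{\lambda\mu},w_{\rho\lambda;\nu\mu}\rangle=2dr,$$
since the four terms of
$$M_{\rho\nu}c_{\lambda\mu}=\delta_{\rho\lambda}c_{\nu\mu}-\delta_{\nu\lambda}c_{\rho\mu}+\delta_{\rho\mu}c_{\lambda\nu}-\delta_{\nu\mu}c_{\lambda\rho}$$
contribute $0$, $r$, $-r$ and $0$. The left side gives
$$2d\gamma-\langle c_{\lambda\mu},[K_\nu,P_\mu]_a\,a_{\lambda\nu}\rangle=(2d-4)\gamma .$$
Here we used $[K_\nu,P_\mu]=4\delta_{\mu\nu}D-[K_\mu,P_\nu]$, together with
$$\langle c_{\lambda\mu},[K_\mu,P_\nu]_a\,a_{\lambda\nu}\rangle=\langle c_{\lambda\mu},[K^a_\mu,P_\nu]a_{\lambda\nu}\rangle=0,$$
which holds because $a$ is conserved and $c$ is primary. So $r=(d-2)\gamma/d$ and $\langle c,b\rangle=(\gamma-r)/2=\gamma/d$. This says that $b=a\circ a$.

Now consider the defect
$$\beta(X,Y)=[X_a,Y_a]-[X,Y]_{a\circ a}.$$
By (1.3) it is a $\mathfrak g$-equivariant map $\Lambda^2\mathfrak g\to\operatorname{End}V$, and we have shown that $\beta(P_\mu,P_\nu)=\beta(D,P_\mu)=0$. Commuting the first identity with $K_\rho$ gives
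$$\beta(M_{\rho\mu},P_\nu)=\beta(M_{\rho\nu},P_\mu).$$
An expression which is antisymmetric in $\rho,\mu$ and symmetric in $\mu,\nu$ vanishes. Thus $\beta$ vanishes on all eigenspaces of $D$ in $\Lambda^2\mathfrak g$ with positive eigenvalue.

The image of $\beta$ is therefore a finite dimensional $\mathfrak g$-module on which $D$ is diagonalizable with eigenvalues $\le0$. As $D$ has trace zero, it acts as zero, and so does the simple algebra $\mathfrak g$. Hence $\beta$ is invariant:
$$\beta([X,Y],Z)=\beta(X,[Y,Z])=-\beta([Y,Z],X).$$
Three applications of this identity give $\beta([X,Y],Z)=0$. Since $\mathfrak g$ is perfect, $\beta=0$. □

**1.7 Theorem.** *With the product (1.5), $J$ is a Euclidean Jordan algebra with unit $T$.*

**Proof.** The algebra is formally real, because $\langle T,\sum a_i\circ a_i\rangle=\sum\|a_i\|^2$. A finite dimensional, commutative, formally real algebra satisfies the Jordan identity if it is power-associative [10]. So we fix $a\in J$, put $a^0=T$ and $a^{n+1}=a\circ a^n$, and prove that $a^m\circ a^n=a^{m+n}$.

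Choose a Cartan subalgebra $\mathfrak h$ of $\mathfrak g$. By (1.6), the operators $H_a$, $H\in\mathfrak h$, commute. For a root vector $X$ with root $\alpha$, (1.3) gives $[H_a,X]=\alpha(H)X_a$. Consequently
$$X^{(n)}=(\operatorname{ad}H_a)^nX,\qquad \alpha(H)=1,$$
does not depend on the choice of $H$. We have $X^{(0)}=X_T$ and $X^{(1)}=X_a$.

Since $\mathfrak g$ is simple of rank at least two, every root vector $Z$ can be written as $[X,Y]$, where $X,Y$ are root vectors with linearly independent roots $\alpha,\alpha'$. Choose $H,H'\in\mathfrak h$ with $\alpha(H)=\alpha'(H')=1$ and $\alpha(H')=\alpha'(H)=0$. Then $H_a$ commutes with all $Y^{(n)}$, and $H'_a$ with all $X^{(m)}$. Therefore
$$[X^{(m)},Y^{(n)}]=(\operatorname{ad}H_a)^m(\operatorname{ad}H'_a)^nZ=Z^{(m+n)}.\tag{1.8}$$
On the other hand, polarization of (1.6) gives
$$[X_b,Y_c]+[X_c,Y_b]=2Z_{b\circ c},\qquad b,c\in J.\tag{1.9}$$

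Suppose that $X^{(n)}=X_{a^n}$ for all root vectors. Then (1.8) and (1.9), with $b=a$ and $c=a^n$, give $Z^{(n+1)}=Z_{a^{n+1}}$ for all root vectors. By induction the identity holds for every $n$. Taking now $b=a^m$ and $c=a^n$, we get
$$Z_{a^m\circ a^n}=Z^{(m+n)}=Z_{a^{m+n}}.$$
The map $b\mapsto Z_b$ is injective, which completes the proof. □

## 2. Stress tensors and decoupled subtheories

In this section $V$ is a unitary conformal field theory in dimension $d\ge3$ satisfying assumption 1.5.

**2.1 Definition.** A *subtheory* is a $\mathfrak g$-invariant subspace $F\ni\Omega$ which contains all components of products of its vectors, and whose currents are stable under $h\mapsto h^*$. A current $e\in J$ with components in $F$ is a *stress tensor of $F$* if $X_e=X$ on $F$ for all $X\in\mathfrak g$. Subtheories $F_1,\dots,F_r$ are *decoupled* if
$$\langle\Omega,\Phi_1\cdots\Phi_r\rangle=\langle\Omega,\Phi_1\rangle\cdots\langle\Omega,\Phi_r\rangle$$
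whenever each $\Phi_i$ is a product of fields from $F_i$, all points being distinct.

We recall some facts on Euclidean Jordan algebras [9, chapters III and IV]. Idempotents $e,e'$ are *orthogonal* if $e\circ e'=0$. A nonzero idempotent is *primitive* if it is not the sum of two nonzero orthogonal ones. In that case the only solutions of $e\circ b=b$ are the multiples of $e$. A *frame* is a family of orthogonal primitive idempotents whose sum is the unit. All frames have the same number of elements, the *rank*, and every element of the algebra is a real linear combination of the members of some frame.

For an idempotent $e\in J$ we set
$$F_e=\ker D_{T-e}\subset V .$$

**2.2 Theorem.** *(i) If $e_1,\dots,e_r$ are orthogonal idempotents with sum $T$, then $F_{e_1},\dots,F_{e_r}$ are decoupled subtheories, with stress tensors $e_1,\dots,e_r$.*

*(ii) Every real spin-two current is a real linear combination of the members of such a family. The family can be chosen so that $r$ is the rank of $J$ and $e_i$ is, up to a scalar, the only spin-two current of $F_{e_i}$.*

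The proof requires two lemmas. In both, $e$ is an idempotent and $f=T-e$. Then $f$ is an idempotent too, and $e\circ f=0$.

**2.3 Lemma.** *The maps $X\mapsto X_e$ and $X\mapsto X_f$ are commuting unitary representations of $\mathfrak g$. Moreover $D_f\ge0$, and $F_e$ is the space of vectors annihilated by all $X_f$. It is a subtheory with stress tensor $e$. The orthogonal projection $\Pi$ onto $F_e$ commutes with $\mathfrak g$, and*
$$\Pi\big(v(x)u(0)\big)=(\Pi v)(x)u(0),\qquad v\in V,\ u\in F_e.\tag{2.1}$$

**Proof.** The two maps are representations by (1.6), and are unitary by (1.4). By (1.3) and (1.6),
$$[X_e,Y_f]=[X_e,Y]-[X_e,Y_e]=0.$$

The symmetric operator $D_f$ preserves each $V_\Delta$, so it is diagonalizable. For a unit vector $y\in\mathbf R^d$,
$$\|P^f_yv\|^2=\|K^f_yv\|^2+2\langle v,D_fv\rangle .\tag{2.2}$$
The operator $K^f_y$ lowers the eigenvalues of both $D$ and $D_f$ by one. Given an eigenvector of $D_f$, apply $K_y^f$ repeatedly, and use (2.2) for the last nonzero vector obtained. This shows that $D_f\ge0$.

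If $D_fv=0$, positivity gives $K^f_yv=0$, and then (2.2) gives $P^f_yv=0$. Since the $P_y$ and $K_y$ generate $\mathfrak g$, all $X_f$ annihilate $v$. Hence $F_e$ is invariant under both representations, and so is its orthogonal complement $D_fV$. In particular $\Pi$ commutes with $\mathfrak g$.

By (1.1), $F_e$ is closed under products. It contains $\Omega$. It contains the components of $e$, because
$$\langle e_{\mu\nu},D_fe_{\mu\nu}\rangle=d\,\langle e,f\circ e\rangle=0.$$
Clearly $X_e=X$ on $F_e$.

Let $h$ be a current in $F_e$. By (1.1), $h(x)(D_fw)(0)=D_f\big(h(x)w(0)\big)$, which is orthogonal to $\Omega$. By axiom (e), $h^*(x)$ is then orthogonal to $D_fV$, so $h^*$ lies in $F_e$. Thus $F_e$ is a subtheory.

It remains to check (2.1) for $v=D_fw$. With $Y=D^{-x}$, (1.1) gives $v(x)u(0)=Y_f\big(w(x)u(0)\big)$, and $\Pi Y_f=0$. □

**2.4 Lemma.** *The subtheories $F_e$ and $F_f$ are decoupled.*

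**Proof.** Let $u_1,\dots,u_m\in F_e$, and let $\Phi$ be a product of fields from $F_f$. The charges $X_e$ annihilate $F_f$ and act as $X$ on $F_e$. So the Ward identity for $P^e_\mu$ shows that
$$G(t)=\langle\Omega,u_1(x_1+t)\cdots u_m(x_m+t)\,\Phi\rangle$$
has zero gradient. It is defined on the complement of a finite subset of $\mathbf R^d$, hence it is constant. For large $|t|$, axiom (d) gives
$$G(t)=\sum_\Delta G_\Delta(t),\qquad G_\Delta(t)=\langle\Omega,u_\Delta(t)\,\Phi\rangle,$$
where $u_\Delta=p_\Delta\big(u_1(x_1)\cdots u_m(x_m)\big)\in F_e$.

Each $G_\Delta$ is constant, by the same argument. The Ward identity for $D_e$ reads $(\Delta+t\cdot\partial_t)G_\Delta=0$, so $G_\Delta=0$ for $\Delta\ne0$. The remaining term is
$$\langle\Omega,u_1(x_1)\cdots u_m(x_m)\rangle\,\langle\Omega,\Phi\rangle,$$
as required. □

**Proof of Theorem 2.2.** By lemma 2.3, $F_{e_i}$ is a subtheory with stress tensor $e_i$. The $D_{e_j}$ are positive, so
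$$F_{e_i}=\bigcap_{j\ne i}\ker D_{e_j}.$$
Hence $F_{e_j}\subset F_{T-e_i}$ for $j\ne i$. Applying lemma 2.4 successively to $e_1,e_2,\dots$ proves (i).

For (ii), theorem 1.7 provides a frame whose span contains the given current. If $b\in J$ lies in $F_{e_i}$, then $D_{T-e_i}b=0$. By (1.5) this gives $e_i\circ b=b$, so $b$ is a multiple of $e_i$. The same follows for complex currents, because $F_{e_i}$ is stable under $*$. □

We now turn to the currents which do not split along a decomposition $T=e+f$.

**2.5 Theorem.** *Let $e\in J$ be an idempotent, $f=T-e$ and $s\ge2$. Suppose that, for some even $m\ge2s$, the subtheory $F_e$ has no nonzero current of spin $m$. Then every current of spin $s$ in $V$ is the sum of a current in $F_e$ and a current in $F_f$.*

**Proof.** It is enough to consider a real current $h$ of spin $s=k+1$. Put $q(X)=Q_h(X,\dots,X)$, and let $n=m-2k-1$, a positive odd integer. Fix a unit vector $y\in\mathbf R^d$ and consider
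$$C=\big[(\operatorname{ad}P^f_y)^nq(P_y),\,q(P_y)\big].$$
By (1.2), $C$ is the charge of the tensor
$$-Q_h(P_{\alpha_1},\dots,P_{\alpha_k})\,P^f_{\beta_1}\cdots P^f_{\beta_n}\,h_{\lambda\gamma_1\dots\gamma_k},$$
with all indices except $\lambda$ contracted with $y$. This tensor is conserved, has rank $m$ and has dimension $d-2+m$. By lemma 1.3, $C=Q_{h'}(P_y,\dots,P_y)$ for a current $h'$ of spin $m$.

Now $\Pi h'$ is a current of spin $m$ in $F_e$, so it vanishes. By (2.1), $\Pi C\Pi=0$. We expand the commutators, using $P^f_y\Pi=\Pi P^f_y=0$. Since $n$ is odd, the two surviving terms add up:
$$0=\Pi C\Pi=-2\,\Pi\,q(P_y)(P^f_y)^nq(P_y)\,\Pi .\tag{2.3}$$

The operator $K_y$ is locally nilpotent, so $e^{K_y}$ is an invertible operator on $V$ commuting with $\Pi$. By (1.3), conjugation with it turns (2.3) into
$$\Pi\,q(N)\,(N_f)^n\,q(N)\,\Pi=0,\qquad N=e^{\operatorname{ad}K_y}P_y=P_y+2D+K_y.\tag{2.4}$$
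Here $N^\dagger=N$, so $q(N)^\dagger=\pm q(N)$ by (1.4).

Moreover $N_f\ge0$. Indeed, $V$ is an orthogonal sum of unitary lowest weight modules for the copy of $\mathfrak{sl}_2$ spanned by $P^f_y,D_f,K^f_y$. On a trivial module $N_f=0$. A module of lowest weight $\ell>0$ has an orthonormal basis $v_i$, $i\ge0$, with $D_fv_i=(\ell+i)v_i$ and $P_y^fv_i=\sqrt{(i+1)(2\ell+i)}\,v_{i+1}$. For $v=\sum c_iv_i$ one finds
$$\langle v,N_fv\rangle=\sum_i\big|\sqrt{2\ell+i}\;c_i+\sqrt{i+1}\;c_{i+1}\big|^2 .$$

Let $u\in F_e$ and $v=q(N)u$. By (2.4), $\langle v,(N_f)^nv\rangle=0$. The Cauchy-Schwarz inequality for the positive form of $N_f$ gives $(N_f)^{(n+1)/2}v=0$. As $N_f$ is symmetric, $N_fv=0$. Undoing the conjugation, we obtain $P^f_y\,q(P_y)F_e=0$. By (2.2) and the positivity of $D_f$,
$$q(P_y)F_e\subset F_e .$$

Put $\tilde h=h-\Pi h$. The last inclusion and (2.1) show that $Q_{\tilde h}(P_y,\dots,P_y)$ vanishes on $F_e$. So does its commutator with $K_y$, which equals $2k\,Q_{\tilde h}(D,P_y,\dots,P_y)$. In other words $D_aF_e=0$, where $a_{\lambda\nu}$ is obtained by contracting $k-1$ indices of $\tilde h$ with $y$.

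The components of $a$ are primary and those of $e$ lie in $F_e$. Lemma 1.4 therefore gives
$$\langle a_{\tau\rho},D_ea_{\tau\rho}\rangle=\langle a_{\tau\rho},D_ae_{\tau\rho}\rangle=0 .$$
Thus $a_{\tau\rho}\in\ker D_e=F_f$. Since $y$ is arbitrary, polarization shows that $\tilde h$ lies in $F_f$. □

**2.6 Corollary.** *Suppose that $V$ has no nonzero current of spin four, and let $n=\dim J$. Then $J\cong\mathbf R^n$ as an algebra. Its unique frame is a basis of the spin-two currents, consisting of the stress tensors of $n$ decoupled subtheories.*

**Proof.** Let $e_1,\dots,e_r$ be a frame and $b\in J$. By theorem 2.5, with $s=2$ and $m=4$, $b$ is the sum of a current in $F_{e_i}$ and a current annihilated by $D_{e_i}$. The first is a multiple of $e_i$, so $e_i\circ b\in\mathbf Re_i$. Hence $b=\sum_ie_i\circ b$ lies in the span of the frame. □

**2.7 Corollary.** *Suppose that $V$ has a nonzero current of spin greater than two, and let $e_1,\dots,e_r$ be any frame. Then at least one of the subtheories $F_{e_i}$, each of which has a unique spin-two current, has a nonzero current of spin greater than two.*

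**Proof.** Assume that none does, and let $h$ be a current of spin $s\ge3$. Theorem 2.5 applies to each $e_i$, and the summand of $h$ in $F_{e_i}$ is zero. So $D_{e_i}h=0$ for all $i$. Summing over $i$ gives $Dh=0$, hence $h=0$. □

## 3. Final comments

Non-associative algebras do occur. In the theory of $N$ free real scalar fields, the real spin-two currents are the bilinears $T^A$ labelled by real symmetric $N\times N$ matrices. Their charges act on the free fields and their derivatives as $A\otimes X$. By (1.6),
$$T^A\circ T^B=T^{(AB+BA)/2}.$$
For $N\geq2$ the frame in theorem 2.2 (ii) must therefore depend on the current, and the hypothesis of corollary 2.6 cannot be omitted. Restricting to the singlets of a compact subgroup of $O(N)$ selects the symmetric matrices commuting with it. In this way one obtains all direct sums of algebras of real, complex and quaternionic Hermitian matrices. We do not know whether the remaining spin factors or the exceptional Jordan algebra can occur.

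The condition $d\ge3$ is essential. In two dimensions the conformal algebra is a sum of two algebras of rank one, so the argument for (1.8) is not available. The product (1.5) is then the Griess product [14], which for the Moonshine module is not power-associative.

Finally, theorem 2.2 determines the subtheories $F_{e_i}$ and their mutual correlations, but not the way in which $V$ extends their product. It is natural to expect that $V$ is always the singlet sector, under a compact group, of a tensor product of extensions of the $F_{e_i}$. That statement is not proved here.
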